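\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Slow down of reaction-diffusion waves by obstacles and branching beyond the KPP case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the speed of wavefronts of $u_t=\Delta u+f(u)$ in domains with reflecting
walls, on manifolds and on metric graphs. For KPP reactions it is known that periodic
obstacles, and the branching of a symmetric tree, slow the wave down. We prove this for
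every reaction that has a planar front with speed $c_0>0$, including general monostable,
ignition and bistable reactions, for which the speed is not given by a linear problem.
In an arbitrary domain the solution satisfies the Davies--Gaffney inequality with the
linear growth rate replaced by $c_0^2/4$. In a periodic domain the speed in a direction
$e$ is \textit{strictly less than} $c_0$, unless the domain is invariant in that direction.
Following Fan, Hu and Terlov \cite{FHT}, we project the medium onto an axis along the
direction of propagation, where the geometry appears as a skewness. We replace their
Feynman-Kac and large deviations analysis by a monotonicity formula for an energy that
is tilted exponentially along this axis. The formula holds whatever the skewness is, and
a nonzero skewness forces a definite amount of dissipation.
\end{abstract}

\textit{Keywords}: reaction-diffusion equations, wavefront propagation, perforated domains,
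pulsating fronts, multi-skewed Brownian motion, Davies--Gaffney inequality.

\textit{2020 Mathematics Subject Classification Numbers}: 35K57, 35C07, 35B40, 35R02, 58J35.

\tableofcontents

\section{Introduction}\label{Sec:Intro}

A flame, a nerve impulse or a population that advances through a region
$\Omega\subset\R^N$ with impenetrable walls is commonly modelled by
\begin{equation}\label{Eq:RD}
\left\{\begin{array}{ll}
u_t=\Delta u+f(u) & \text{in } \Omega,\\
\partial_n u=0 & \text{on } \partial\Omega,
\end{array}\right.
\end{equation}
where $0\le u\le 1$ and $f(0)=f(1)=0$. When there are no walls, the invasion of the
state $0$ by the state $1$ is described by a \textit{planar front} $U(x\cdot e-c_0t)$, with
\begin{equation}\label{Eq:Front}
U''+c_0U'+f(U)=0,\qquad U'<0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .
\end{equation}
The speed $c_0$ is unique for ignition and bistable reactions. For monostable reactions
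we let $c_0$ be the smallest possible speed. In all three cases step-like data spread
with speed $c_0$; see \cite{AW,FM}.

Can walls make the wave faster than $c_0$? For KPP reactions, that is, when
$0<f(u)\le f'(0)u$ on $(0,1)$ and so $c_0=2\sqrt{f'(0)}$, the answer is known.
Berestycki, Hamel and Nadirashvili \cite{BHN1} proved that in a periodic domain the
minimal speed in a direction $e$ is at most $c_0$, with equality only if the domain is
invariant in that direction. In \cite{BHN2} they extended the upper bound to general
domains with an extension property. Fan, Hu and Terlov \cite{FHT} proved the analogous
strict slow down on symmetric random trees, for large enough reaction rates. All these
proofs use the fact that a KPP front is governed by the linearization at $u=0$.

For other reactions the linearization does not determine the speed. The comparison
principle does not answer the question either: the planar front violates the boundary
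condition with the wrong sign wherever a channel narrows, and there a front can really
move faster than $c_0$. Bounding $f$ by a linear function gives the upper bound
\begin{equation}\label{Eq:OldBound}
2\sqrt{\sup\nolimits_{0<s\le1}f(s)/s}\ ,
\end{equation}
which Ducasse \cite{Duc} improved by a geodesic factor in periodic domains. This can be
far from $c_0$. For $f(u)=u(1-u)(u-\theta)$ the number \eqref{Eq:OldBound} is $1-\theta$,
while $c_0=(1-2\theta)/\sqrt2$ tends to $0$ as $\theta\uparrow1/2$. The comparison with
$c_0$ is available in special situations: in the homogenization limit of fine
perforations \cite{Hei}, and for bistable fronts in exterior domains or in domains with
finitely many cylindrical branches \cite{BHM,GHS}. To the best of our knowledge it has
remained open for non-KPP reactions in general, even in a periodically undulating channel.

\medskip

\noindent
{\bf Our results. }
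We settle this question. Here is a summary; the full statements are Theorems
\ref{Thm:Gaussian}, \ref{Thm:Periodic} and \ref{Thm:Line}.

\medskip

\noindent
\textbf{Main Result.}
\textit{Let $f$ be a Lipschitz reaction that has a planar front with speed $c_0>0$.}
\begin{itemize}
\item[(1)] \textit{In every domain, on every Riemannian manifold and on every metric graph,
a solution whose initial datum vanishes outside a set $S$ satisfies, for every set $S'$,
\begin{equation}\label{Eq:IntroGaussian}
\|u(t)\|_{L^2(S')}\le C\exp\Big(\frac{c_0^2\,t}{4}-\frac{\dist(S,S')^2}{4t}\Big)\|u_0\|_{L^2(S)} .
\end{equation}
Here $\dist$ is the geodesic distance and $C$ depends only on $f$.}
\item[(2)] \textit{In a periodic domain, and for monostable, ignition or bistable $f$, the
speed in a direction $e$ is at most $c_0$. Equality holds if and only if the domain is
invariant in the direction $e$.}
\item[(3)] \textit{On a symmetric tree whose spheres grow at exponential rate $h$, the speed
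is at most $\sqrt{c_0^2+h^2}-h$.}
\end{itemize}

The exponent in \eqref{Eq:IntroGaussian} changes sign at distance $c_0t$, so $c_0$ cannot be
replaced by a smaller number. No regularity of the boundary is needed in (1). If the
boundary is uniformly smooth and $S$ is bounded, then the level sets of $u$ stay within
distance $c_0t+O(1)$ of $S$ (Corollary \ref{Cor:Position}). The strict inequality in (2)
also holds when the speed is measured geodesically, and it extends to non-periodic
arrangements of obstacles (Corollary \ref{Cor:Obstacles}).

\medskip

Our starting point is the key idea of \cite{FHT}. There a tree is projected onto a
one-dimensional axis by a distance function $\pi$. Brownian motion on the tree becomes a
multi-skewed Brownian motion \cite{Ram}, and the slow down is attributed to its skewness.
A projection $\pi$ with $|\nabla\pi|\le1$, and its skewness, can be defined in any medium
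(Section \ref{Sec:Projection}). In a KPP problem one would now tilt exponentially along the
axis and use the Feynman-Kac formula. We keep the tilt, but apply it to an energy built
from the planar front. Define $P$ by $P(U)=-U'$. Then
\begin{equation}\label{Eq:IntroIdentity}
\begin{split}
&\frac{d}{dt}\int e^{c_0(\pi-c_0t)}\Big(|\nabla u|^2+P(u)^2\Big)\\
&\quad=-\int e^{c_0(\pi-c_0t)}\Big(|c_0\nabla u+u_t\nabla\pi|^2+\big(u_t-c_0P(u)\big)^2
+\big(1-|\nabla\pi|^2\big)u_t^2\Big).
\end{split}
\end{equation}
The energy is nonnegative, and the skewness does not occur in the formula. This gives (1)
and (3). The right side vanishes on $U(\pi-c_0t)$ when $|\nabla\pi|=1$, but this function
solves the equation only if the skewness is zero. A quantitative form of this observation
gives (2).

\medskip

\noindent
{\bf Discussion. }
For the heat equation, \eqref{Eq:IntroGaussian} with $c_0=0$ is the inequality of Gaffney
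and Davies \cite{Gaf,Dav}, and we use their method of Lipschitz exponential weights. The
weighted energy $\int e^{c(x_1-ct)}(\frac12|\nabla u|^2-\int_0^uf)$ goes back to Fife and
McLeod \cite{FM}; see also \cite{LMN,GR}. It has no sign, and the proof that it decreases
uses translation invariance in $x_1$, which obstacles destroy. The function $P$ is the
classical phase plane unknown. An, Henderson and Ryzhik \cite{AHR} use it on the line to
form the shape defect $-u_x-P(u)$ and a related energy. In terms of $W=P^2/2$ the equation
becomes $u_t=\Delta u-W'(u)+c_0\sqrt{2W(u)}$. This is an Allen--Cahn equation with forcing,
and unweighted energy estimates for such equations are familiar in the study of forced
mean curvature flow \cite{MR}. What we add is the identity \eqref{Eq:IntroIdentity}, its
coercivity in the presence of skewness, and the consequences for speeds. Recent sharp
results on discrete trees \cite{AMPP,Hu} concern FKPP reactions.

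No positive lower bound on the speed holds in this generality, since bistable fronts can
be blocked \cite{BBC,DR}. Our method needs a symmetric diffusion operator, so it does not
apply to incompressible flows, which can accelerate fronts. We do not prove the strict
inequality for random domains that contain arbitrarily large regions free of obstacles.

\medskip

\noindent
{\bf Paper outline. }
Section \ref{Sec:Prelim} describes the media, the equation and the projection.
Section \ref{Sec:Aux} studies the function $P$ and proves the monotonicity formula.
Section \ref{Sec:Gaussian} contains the Gaussian bound, and Section \ref{Sec:Skew} its
improvement in the presence of skewness. Section \ref{Sec:Periodic} treats periodic
domains. Section \ref{Sec:Explicit} gives explicit estimates on trees and for random drifts.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{The structure of the medium}

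\begin{definition}[medium]\label{Def:Medium}
A \emph{medium} $(M,m)$ consists of a space $M$ and a measure $m$. The space is either a
connected open subset of a Riemannian manifold, or a connected, locally finite metric
graph with edge lengths bounded below. The measure has a density with respect to volume
(or length) that is locally bounded away from $0$ and $\infty$.
\end{definition}

Let $H^1$ be the space of all $v\in L^2(m)$ with $|\nabla v|\in L^2(m)$. On a graph we also
require continuity at the vertices. Let $L$ be the self-adjoint operator defined by
\begin{equation}\label{Eq:L}
\int (Lv)\,\xi\,dm=-\int\nabla v\cdot\nabla\xi\,dm\qquad\text{for all }\xi\in H^1 .
\end{equation}
For constant density, $L$ is the Neumann Laplacian in a domain and the Kirchhoff Laplacian
on a graph. The word \textit{Lipschitz} refers to the geodesic distance $\dist$ inside $M$.
Thus a $\lambda$-Lipschitz function satisfies $|\nabla\varphi|\le\lambda$ a.e., and bounded
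Lipschitz functions multiply $H^1$ into itself.

\subsection{The equation and its wavefronts}

We study
\begin{equation}\label{Eq:Main}
u_t=Lu+f(u),\qquad u(0)=u_0,\qquad 0\le u_0\le1,
\end{equation}
under the following standing assumption.

\begin{assumption}[existence of a planar front]\label{Ass:f}
The function $f$ is $\Lambda$-Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and \eqref{Eq:Front} has
a solution $U$ with $c_0>0$.
\end{assumption}

We call $f$ \textit{classical} if $f\in C^{1,\alpha}([0,1])$, $f'(1)<0$, and $f$ has one of
the following types, where $\theta\in(0,1)$:
\begin{itemize}
\item \textit{monostable}: $f>0$ on $(0,1)$ and $f'(0)>0$;
\item \textit{ignition}: $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$;
\item \textit{bistable}: $f<0$ on $(0,\theta)$, $f>0$ on $(\theta,1)$, $f'(0)<0$ and $\int_0^1f>0$.
\end{itemize}
Classical reactions satisfy Assumption \ref{Ass:f}, and on $\R$ the solution with datum
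$\one_{(-\infty,0)}$ spreads with speed $c_0$, the smallest speed in \eqref{Eq:Front}
\cite{AW,FM}. For classical $f$ we always use this $c_0$.

\begin{lemma}\label{Lem:WellPosed}
If $u_0\in L^2(m)$, then \eqref{Eq:Main} has a unique mild solution
$u\in C([0,\infty);L^2)$. It takes values in $[0,1]$ and is nondecreasing in $u_0$. It
belongs to $L^2_{\rm loc}([0,\infty);H^1)$ and to $H^1_{\rm loc}((0,\infty);H^1)$, and it
satisfies $u_t=Lu+f(u)$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Extend $f$ by zero. Existence and uniqueness follow from the contraction principle. The
$L^2$ theory of self-adjoint semigroups gives $u\in L^2_{\rm loc}([0,\infty);H^1)$,
$u\in H^1_{\rm loc}((0,\infty);L^2)$ and the equation for a.e.\ $t$. Testing with positive
parts gives the bounds and the monotonicity. The difference quotients of $u$ in $t$ solve
the heat equation with right sides that are bounded in $L^2_{\rm loc}((0,\infty);L^2)$. The
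energy estimate for them gives $u_t\in L^2_{\rm loc}((0,\infty);H^1)$.
\end{proof}

If $u_0\notin L^2(m)$, then $u$ denotes the increasing limit of the solutions whose data are
the restrictions of $u_0$ to compact sets exhausting $M$.

Suppose $\Omega\subset\R^N$ has a uniformly $C^{2,\alpha}$ boundary. Then $u$ is the unique
bounded classical solution of \eqref{Eq:RD}, and the comparison principle holds for bounded
solutions. Since $u_t-\Delta u\le\Lambda u$, the local maximum principle for the Neumann
problem (see \cite[Chapter VI]{Lie}) gives
\begin{equation}\label{Eq:MeanValue}
u(t,x)\le C\sup_{t-1\le s\le t}\|u(s)\|_{L^2(B(x,1))},\qquad t\ge1,\ x\in\Omega,
\end{equation}
where $B(x,1)$ is the geodesic ball.

\begin{definition}[periodic domain]\label{Def:Periodic}
A smooth connected open set $\Omega\subset\R^k\times\R^{N-k}$ is \emph{periodic} if it is
invariant under a lattice $\mathbb L$ of full rank in $\R^k$ and bounded in the last $N-k$
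variables. For a unit vector $e\in\R^k$, it is \emph{invariant in the direction $e$} if
$\Omega+\R e=\Omega$.
\end{definition}

This covers periodically perforated space ($k=N$) and undulating channels ($k=1$).

\begin{definition}[speeds]\label{Def:Speeds}
Let $u$ solve \eqref{Eq:RD} with $u_0=\one_{\{x\cdot e<0\}}$. The \emph{spreading speed}
$w(e)$ is the infimum of all $c>0$ such that $\sup_{x\cdot e\ge ct}u(t,x)\to0$ as
$t\to\infty$. A \emph{pulsating front} with speed $c>0$ in the direction $e$ is a solution
$0\le v\le1$, defined for all $t\in\R$, such that $v(t+z\cdot e/c,x+z)=v(t,x)$ for all
$z\in\mathbb L$ and, uniformly,
\begin{equation}\label{Eq:Limits}
v\to0\ \text{ as }x\cdot e-ct\to+\infty,\qquad v\to1\ \text{ as }x\cdot e-ct\to-\infty .
\end{equation}
\end{definition}

We use one result of Berestycki and Hamel \cite[Section 6]{BH}. For monostable $f$,
pulsating fronts exist exactly for the speeds $c\ge c^*(e)$, and $c^*(e)$ is the limit of
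the speeds of pulsating fronts for a sequence of ignition reactions $f_j\le f$.

\medskip

\noindent\textbf{Statement of the Problem.} \textit{Is the speed of propagation at most $c_0$
for reactions that are not of KPP type? In which periodic domains is it equal to $c_0$?}

\subsection{The basic idea of projection}\label{Sec:Projection}

Consider a rooted metric tree in which the vertices of generation $i$ have degree
$d_i\ge2$, and the edges from generation $i$ to generation $i+1$ have length $\ell_i$. We
call it \textit{symmetric}. Let $\pi$ be the distance to the root, and let $A(y)$ be the
number of points with $\pi=y$. The next lemma is the projection of \cite{FHT}, written for
a general reaction.

\begin{lemma}\label{Lem:Projection}
If $u_0=v_0\circ\pi\in L^2$, then $u(t)=v(t)\circ\pi$, where $v$ solves \eqref{Eq:Main} in
the medium $((0,\infty),A(y)\,dy)$ with datum $v_0$.
\end{lemma}

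\begin{proof}
The map $v\mapsto v\circ\pi$ preserves the $L^2$ and $H^1$ norms. Averaging over the
automorphisms of the rooted tree is the orthogonal projection onto its range, both in $L^2$
and in $H^1$. So the map intertwines the two operators $L$. It also commutes with $f$, and
the claim follows from uniqueness.
\end{proof}

The projected operator is $A^{-1}(Av')'$, and $A$ is multiplied by $d_i-1$ at the image of
generation $i\ge1$. This operator is twice the generator of the multi-skewed Brownian
motion with skewness $(d_i-1)/d_i$ at these points. In a general medium the solution is no
longer a function of $\pi$, but the two ingredients of this picture still make sense.

\begin{definition}[projection and skewness]\label{Def:Skewness}
A \emph{projection} is a $1$-Lipschitz function $\pi:M\to\R$. Its \emph{skewness} is the
functional
$$\varsigma(\zeta)=-\int\nabla\pi\cdot\nabla\zeta\,dm ,$$
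defined for bounded Lipschitz $\zeta$ that vanish outside a set of finite measure.
\end{definition}

On the tree, $\varsigma$ puts mass $d_i-2$ at each vertex of generation $i\ge1$. On the line
with density $A$ and $\pi(y)=y$, it is the distribution $A'$. In a smooth domain with
$\pi(x)=x\cdot e$, it is the measure $-(e\cdot n)\,dS$ on the boundary.

\subsection{Notations and convention}

For a Lipschitz function $\varphi$ we write $\|v\|_\varphi^2=\int e^\varphi|v|^2dm$, and
$L^2_\varphi$ for the corresponding space. When $\varphi$ is $\lambda$-Lipschitz we put
\begin{equation}\label{Eq:mu}
\mu=\tfrac12(c_0^2+\lambda^2).
\end{equation}
Constants $C$ may change from line to line. In Proposition \ref{Prop:Identity},
Theorem \ref{Thm:Gaussian} and Lemma \ref{Lem:Integration} they depend only on
$\Lambda/c_0^2$.

\section{The auxiliary function and the monotonicity formula}\label{Sec:Aux}

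Define $P$ on $(0,1)$ by $P(U(y))=-U'(y)$, and set $P(0)=P(1)=0$.

\begin{lemma}\label{Lem:P}
The function $P$ is positive and $C^1$ on $(0,1)$, and it is $K$-Lipschitz on $[0,1]$ with
$K=2(c_0+\sqrt\Lambda)$. Moreover $P^2\in C^1([0,1])$ and
\begin{equation}\label{Eq:P}
\tfrac12(P^2)'=c_0P-f .
\end{equation}
\end{lemma}

\begin{proof}
Put $r=P'(U)=-U''/U'$. Then $PP'(U)=U''$, so \eqref{Eq:P} on $(0,1)$ is just
\eqref{Eq:Front}. Differentiating \eqref{Eq:Front} gives $U'''+c_0U''+qU'=0$ a.e., with
$|q|\le\Lambda$. Hence $r'=r^2-c_0r+q$ a.e. Wherever $|r|\ge K$ this implies $r'\ge r^2/4$.
So $r$ would blow up in finite time, forwards if $r\ge K$ at some point and backwards if
$r\le-K$ at some point. As $r$ is defined on all of $\R$, we have $|r|\le K$. Thus $P$ has
limits at $0$ and $1$. They are zero because $U'$ is integrable, and \eqref{Eq:P} extends
to $[0,1]$.
\end{proof}

In particular $0\le P(s)\le Ks$. For a solution $u$ and a $\lambda$-Lipschitz function
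$\varphi$ we define the energy and the dissipation by
\begin{align}
E(t)&=\int e^\varphi\big(|\nabla u|^2+P(u)^2\big)\,dm,\label{Eq:E}\\
D(t)&=\frac1\mu\int e^\varphi\Big(|\mu\nabla u+u_t\nabla\varphi|^2+\big(c_0u_t-\mu P(u)\big)^2
+\big(\lambda^2-|\nabla\varphi|^2\big)u_t^2\Big)dm .\label{Eq:D}
\end{align}

\begin{proposition}[monotonicity formula]\label{Prop:Identity}
Let $\varphi$ be $\lambda$-Lipschitz and let $u_0\in L^2\cap L^2_\varphi$. Then
\begin{equation}\label{Eq:ShortTime}
\sup_{t\le1/\mu}\|u(t)\|_\varphi^2+\int_0^{1/\mu}E(t)\,dt\le C\|u_0\|_\varphi^2 .
\end{equation}
The function $E$ is finite and locally absolutely continuous on $(0,\infty)$, and
$u_t\in L^2_{\rm loc}((0,\infty);L^2_\varphi)$. For a.e.\ $t$,
\begin{align}
E'&=-2\int e^\varphi\big(u_t^2-c_0P(u)u_t+u_t\nabla\varphi\cdot\nabla u\big)\,dm,\label{Eq:Raw}\\
E'&=\mu E-D,\qquad\qquad \|u_t\|_\varphi^2\le D+\mu E .\label{Eq:Mono}
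\end{align}
\end{proposition}

\begin{proof}
Suppose first that $\varphi$ is bounded. Taking $\xi=e^\varphi u$ in \eqref{Eq:L},
$$\frac d{dt}\|u\|_\varphi^2
=-2\|\nabla u\|_\varphi^2+2\int e^\varphi u\big(f(u)-\nabla\varphi\cdot\nabla u\big)dm
\le-\|\nabla u\|_\varphi^2+(\lambda^2+2\Lambda)\|u\|_\varphi^2 .$$
We have $\lambda^2+2\Lambda\le C\mu$ and $P(u)^2\le K^2u^2\le C\mu u^2$. So
\eqref{Eq:ShortTime} follows from Gronwall's inequality.

By Lemma \ref{Lem:WellPosed} we may differentiate $E$ and take $\xi=e^\varphi u_t$ in
\eqref{Eq:L}. This gives
$$\frac d{dt}\|\nabla u\|^2_\varphi=2\int e^\varphi\nabla u\cdot\nabla u_t\,dm
=-2\int e^\varphi u_t\big(u_t-f(u)+\nabla\varphi\cdot\nabla u\big)dm .$$
By \eqref{Eq:P},
$$\frac d{dt}\|P(u)\|_\varphi^2=2\int e^\varphi u_t\big(c_0P(u)-f(u)\big)dm .$$
The terms containing $f$ cancel in the sum, and we obtain \eqref{Eq:Raw}.

Since $c_0^2+\lambda^2=2\mu$, the large bracket in \eqref{Eq:D} expands to
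$$\mu^2\big(|\nabla u|^2+P(u)^2\big)+2\mu\big(u_t^2-c_0P(u)u_t+u_t\nabla\varphi\cdot\nabla u\big).$$
Together with \eqref{Eq:Raw} this is the identity in \eqref{Eq:Mono}. For the inequality, write
$$2\mu u_t^2=|u_t\nabla\varphi|^2+(c_0u_t)^2+(\lambda^2-|\nabla\varphi|^2)u_t^2 .$$
Bound the first term by $2|\mu\nabla u+u_t\nabla\varphi|^2+2\mu^2|\nabla u|^2$, and the second
by $2(c_0u_t-\mu P(u))^2+2\mu^2P(u)^2$. Integration gives
$2\mu\|u_t\|_\varphi^2\le2\mu D+2\mu^2E$.

For general $\varphi$ let $\varphi_j=\max(-j,\min(\varphi,j))$, with energy $E_j$ and
dissipation $D_j$. These weights are $\lambda$-Lipschitz, $e^{\varphi_j}\le1+e^\varphi$, and
$\|u_0\|_{\varphi_j}\to\|u_0\|_\varphi$. Fatou's lemma gives \eqref{Eq:ShortTime}. Fix
$0<s<T$. By \eqref{Eq:ShortTime} there are times $\tau_j\in(0,s)$ such that $E_j(\tau_j)$ is
bounded in $j$. By \eqref{Eq:Mono}, the quantities $\sup_{[s,T]}E_j$, $\int_s^TD_j$ and
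$\int_s^T\|u_t\|^2_{\varphi_j}$ are then bounded in $j$. Hence $\sup_{[s,T]}E$ and
$\int_s^T\|u_t\|_\varphi^2$ are finite. Dominated convergence now carries the integrated form
of \eqref{Eq:Raw} to the limit, and \eqref{Eq:Mono} follows as before.
\end{proof}

Formula \eqref{Eq:IntroIdentity} is the case $\varphi=c_0\pi$, $\lambda=c_0$, $\mu=c_0^2$.

\section{Gaussian upper bound in an arbitrary medium}\label{Sec:Gaussian}

\begin{theorem}[nonlinear Davies--Gaffney inequality]\label{Thm:Gaussian}
There is a constant $C$, depending only on $\Lambda/c_0^2$, with the following property. In
every medium, for every $\lambda\ge0$ and every $\lambda$-Lipschitz function $\varphi$, the
solution of \eqref{Eq:Main} satisfies
\begin{equation}\label{Eq:Weighted}
\|u(t)\|^2_\varphi\le Ce^{(c_0^2+\lambda^2)t/2}\,\|u_0\|_\varphi^2,\qquad t\ge0 .
\end{equation}
If $u_0\in L^2$, the same bound holds for $\mu^{-1}\|\nabla u(t)\|_\varphi^2$ when
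$t\ge2/c_0^2$. If $u_0$ vanishes outside $S$, then \eqref{Eq:IntroGaussian} holds for every
measurable set $S'$ and every $t>0$.
\end{theorem}

\begin{proof}
By monotone convergence we may assume that $u_0\in L^2\cap L^2_\varphi$. By \eqref{Eq:Mono},
Lemma \ref{Lem:Integration} below applies with $\mu'=\mu$ and $G=D$. It gives
\eqref{Eq:Weighted} and the gradient bound, since $1/\mu\le2/c_0^2$. Now let
$d=\dist(S,S')$ and take $\varphi=\lambda\dist(\cdot,S)$. Then
\begin{equation}\label{Eq:TwoSets}
\|u(t)\|_{L^2(S')}^2\le C\exp\big(\tfrac12(c_0^2+\lambda^2)t-\lambda d\big)\|u_0\|^2_{L^2(S)} .
\end{equation}
The choice $\lambda=d/t$ gives \eqref{Eq:IntroGaussian}.
\end{proof}

The energy does not distinguish between $u=0$ and $u=1$. The following lemma recovers $u$
from its time derivative, so that no Poincar\'e inequality is needed.

\begin{lemma}\label{Lem:Integration}
In the setting of Proposition \ref{Prop:Identity}, suppose that a number
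$\mu'\in[\mu/2,\mu]$ and a function $G\ge0$ satisfy, for a.e.\ $t>0$,
$$E'\le\mu'E-\tfrac12G,\qquad\|u_t\|_\varphi^2\le2G+2\mu E .$$
Then $\|u(t)\|_\varphi^2\le Ce^{\mu't}\|u_0\|_\varphi^2$ for $t\ge0$, and
$E(t)\le C\mu e^{\mu't}\|u_0\|_\varphi^2$ for $t\ge1/\mu$.
\end{lemma}

\begin{proof}
By \eqref{Eq:ShortTime} there is $\tau\in(0,1/\mu)$ with $E(\tau)\le C\mu\|u_0\|^2_\varphi$,
and the first claim holds for $t\le\tau$. For $t\ge\tau$,
$$e^{-\mu't}E(t)+\tfrac12\int_\tau^te^{-\mu's}G(s)\,ds\le E(\tau),$$
which proves the second claim. By the Cauchy--Schwarz inequality,
\begin{align*}
\|u(t)-u(\tau)\|_\varphi&\le\int_\tau^t\big(\sqrt{2G}+\sqrt{2\mu E}\big)\,ds\\
&\le\Big(\frac2{\sqrt{\mu'}}+\frac{2\sqrt{2\mu}}{\mu'}\Big)e^{\mu't/2}\sqrt{E(\tau)}
\le Ce^{\mu't/2}\|u_0\|_\varphi .\qedhere
\end{align*}
\end{proof}

\begin{corollary}[position of the front]\label{Cor:Position}
Let $u_0$ vanish outside a set $S$ of finite measure. In every medium, for all $t,R\ge0$,
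$$\int_{\{\dist(\cdot,S)\ge c_0t+R\}}u(t)^2\,dm\le Ce^{-c_0R}\,m(S).$$
In a domain with uniformly $C^{2,\alpha}$ boundary there is a constant $C'$ such that
$$u(t,x)\le C'\exp\Big(-\frac{c_0}2\big(\dist(x,S)-c_0t\big)\Big),\qquad t\ge1,\ x\in\Omega .$$
\end{corollary}

\begin{proof}
Take $\lambda=c_0$ in \eqref{Eq:TwoSets}. For the second claim use \eqref{Eq:MeanValue} as well.
\end{proof}

\section{From skewness to strict slow down}\label{Sec:Skew}

We now show that skewness improves the exponent in Theorem \ref{Thm:Gaussian}.

\begin{definition}[skewed cell]\label{Def:Cell}
A \emph{cell} is a connected open set $\omega\subset M$ of finite measure and finite intrinsic
diameter such that $H^1(\omega)$ embeds compactly in $L^2(\omega)$. Let $\zeta$ be a Lipschitz
function on $M$ that vanishes outside $\omega$. The pair $(\omega,\zeta)$ is a
\emph{skewed cell} for a projection $\pi$ if $\varsigma(\zeta)\ne0$, or if $|\nabla\pi|<1$ on a
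subset of $\omega$ of positive measure.
\end{definition}

\begin{assumption}[uniformly distributed skewness]\label{Ass:Cells}
The medium is covered, with bounded overlap, by skewed cells for $\pi$. These fall into
finitely many classes modulo isometries that preserve $m$ and $\zeta$, and preserve $\pi$ up
to an additive constant.
\end{assumption}

\begin{theorem}[strict slow down]\label{Thm:Strict}
Under Assumption \ref{Ass:Cells} there are $\kappa\in(0,c_0^2/4]$ and $\eta\in(0,c_0/5]$ such
that, for every $\eta$-Lipschitz function $\psi$ and for $\varphi=c_0\pi+\psi$,
\begin{equation}\label{Eq:Strict}
\|u(t)\|_\varphi^2\le Ce^{(c_0^2-\kappa)t}\,\|u_0\|_\varphi^2,\qquad t\ge0 .
\end{equation}
The constants depend only on $f$, on the classes of cells and on the bound for the overlap.
\end{theorem}

\begin{proof}
We may assume that $u_0\in L^2\cap L^2_\varphi$. For functions $u$ and $v$ put
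\begin{equation}\label{Eq:Q}
Q(u,v)=|c_0\nabla u+v\nabla\pi|^2+\big(v-c_0P(u)\big)^2+\big(1-|\nabla\pi|^2\big)v^2,
\end{equation}
and let $G=\int e^\varphi Q(u,u_t)\,dm$. Expanding the squares and using \eqref{Eq:Raw},
\begin{equation}\label{Eq:Perturbed}
E'=c_0^2E-G-2\int e^\varphi u_t\nabla\psi\cdot\nabla u\,dm,\qquad
\|u_t\|_\varphi^2\le2G+2c_0^2E .
\end{equation}

For a.e.\ $t$, Lemma \ref{Lem:Coercive} below applies in every cell with $v=u_t$, by
\eqref{Eq:L}. There are finitely many classes, so its constant can be taken the same for all
cells. As $\eta\le c_0/5$, the oscillation of $\varphi$ on a cell is uniformly bounded.
Summing over the cells gives
$$G\ge\kappa_0E,$$
where $\kappa_0>0$ does not depend on $\eta$ or $\psi$.

The integral term in \eqref{Eq:Perturbed} is at most
$\eta(\|u_t\|_\varphi^2+E)\le2\eta G+\eta(2c_0^2+1)E$ in absolute value. Choose $\eta\le c_0/5$
so small that $\eta\le1/8$ and $\eta(2c_0^2+1)\le\kappa_0/8$. Then
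$$E'\le(c_0^2-\kappa)E-\tfrac12G,\qquad\kappa=\min(\kappa_0/8,\,c_0^2/4).$$
The weight $\varphi$ is $\lambda$-Lipschitz with $\lambda=6c_0/5$, for which $\mu=1.22\,c_0^2$.
So $\mu'=c_0^2-\kappa$ lies in $[\mu/2,\mu]$, and Lemma \ref{Lem:Integration} gives
\eqref{Eq:Strict}.
\end{proof}

It remains to prove the local estimate. It is uniform over all functions with values in
$[0,1]$, including those that are very close to $0$ or to $1$.

\begin{lemma}\label{Lem:Coercive}
Let $(\omega,\zeta)$ be a skewed cell. There is $\kappa_\omega>0$ with the following property.
Let $u\in H^1(\omega)$ with $0\le u\le1$, let $v\in L^2(\omega)$, and suppose that
\begin{equation}\label{Eq:Weak}
\int_\omega\big(v-f(u)\big)\xi\,dm=-\int_\omega\nabla u\cdot\nabla\xi\,dm
\end{equation}
whenever $\xi=\zeta\chi$ with $\chi$ Lipschitz on $\omega$. Then
$$\int_\omega Q(u,v)\,dm\ge\kappa_\omega\int_\omega\big(|\nabla u|^2+P(u)^2\big)\,dm .$$
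\end{lemma}

\begin{proof}
All norms and integrals are over $\omega$. If the claim fails, there are pairs $(u_j,v_j)$
satisfying \eqref{Eq:Weak} such that $\mathcal E_j=\|\nabla u_j\|^2+\|P(u_j)\|^2$ is positive and
$\int Q(u_j,v_j)\,dm=o(\mathcal E_j)$. Put
$$P_j=P(u_j),\qquad a_j=v_j-c_0P_j,\qquad b_j=\nabla u_j+P_j\nabla\pi,\qquad N_j=\|P_j\| .$$
Since $c_0b_j=(c_0\nabla u_j+v_j\nabla\pi)-a_j\nabla\pi$, we have
$\|a_j\|+\|b_j\|=o(\mathcal E_j^{1/2})$. Also $\|\nabla u_j\|\le N_j+\|b_j\|$. Hence for large $j$
the number $N_j$ is positive and comparable to $\mathcal E_j^{1/2}$, and
\begin{equation}\label{Eq:Small}
\|a_j\|+\|b_j\|=o(N_j).
\end{equation}

\textit{Step 1: a positive limit.} Let $p_j=P'(u_j)\one_{\{0<u_j<1\}}$. By Lemma \ref{Lem:P},
$$|p_j|\le K,\qquad\nabla P_j=p_j\nabla u_j,\qquad c_0P_j-f(u_j)=p_jP_j .$$
The functions $g_j=P_j/N_j$ have norm one and satisfy $|\nabla g_j|\le K(g_j+|b_j|/N_j)$. Along a
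subsequence they converge to some $g\ge0$, weakly in $H^1(\omega)$ and strongly in $L^2(\omega)$.
Then $\|g\|=1$ and $|\nabla g|\le Kg$ a.e. So $\log(g+\varepsilon)$ is $K$-Lipschitz on $\omega$
for every $\varepsilon>0$. As $\omega$ has finite intrinsic diameter, $g$ is Lipschitz and lies
between two positive constants.

\textit{Step 2: the projection has unit gradient.} By \eqref{Eq:Small}, $v_j/N_j\to c_0g$ in
$L^2$. The last term of \eqref{Eq:Q} then gives $\int(1-|\nabla\pi|^2)g^2dm=0$. So
$|\nabla\pi|=1$ a.e.\ on $\omega$. Since the cell is skewed, $\varsigma(\zeta)\ne0$.

\textit{Step 3: the skewness vanishes.} Take $\xi=\zeta/g$ in \eqref{Eq:Weak}. As
$v_j-f(u_j)=a_j+p_jP_j$ and $\nabla u_j=b_j-P_j\nabla\pi$, we get
$$\int P_j\nabla\xi\cdot\nabla\pi\,dm=\int\big(\xi a_j+\xi p_jP_j+\nabla\xi\cdot b_j\big)dm .$$
By Step 2, $\nabla P_j\cdot\nabla\pi=p_j(b_j\cdot\nabla\pi-P_j)$. Multiply this by $\xi$,
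integrate, and add it to the last display. The terms $\xi p_jP_j$ cancel, and
$$\int\nabla(\xi P_j)\cdot\nabla\pi\,dm
=\int\big(\xi a_j+\nabla\xi\cdot b_j+\xi p_j\,b_j\cdot\nabla\pi\big)dm .$$
Divide by $N_j$. The right side tends to zero by \eqref{Eq:Small}. The left side tends to
$\int\nabla(\xi g)\cdot\nabla\pi\,dm=-\varsigma(\zeta)$. This contradicts Step 2.
\end{proof}

\section{Wave propagation in periodic domains}\label{Sec:Periodic}

Let $\Omega$ be a periodic domain and $e\in\R^k$ a unit vector. Define
\begin{equation}\label{Eq:nu}
\nu(e)=\min\big\{\|e+\nabla\chi\|_{L^\infty(\Omega)}:\ \chi\text{ Lipschitz and }\mathbb L\text{-periodic}\big\}.
\end{equation}
The minimum is attained by the Arzel\`a--Ascoli theorem. Taking $\chi=0$ shows that
$\nu(e)\le1$. Also $\nu(e)>0$, because $x\cdot e+\chi$ cannot be constant. We fix a minimizer
$\chi$, write $\nu=\nu(e)$, and use the projection
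\begin{equation}\label{Eq:PeriodicProjection}
\pi(x)=\frac{x\cdot e+\chi(x)}{\nu}=\frac{x\cdot e}\nu+O(1).
\end{equation}
Thus $\nu$ accounts for the detours around the obstacles: a long path in $\Omega$ advances in
the direction $e$ by at most about $\nu$ times its length.

\begin{theorem}[slow down in periodic domains]\label{Thm:Periodic}
Let $f$ be classical.
\begin{itemize}
\item[(a)] If $\Omega$ is not invariant in the direction $e$, then there is a number
$$\bar c<\nu(e)\,c_0\le c_0$$
such that $w(e)\le\bar c$. If $f$ is of ignition or bistable type, every pulsating front in
the direction $e$ has speed at most $\bar c$. If $f$ is monostable, then $c^*(e)\le\bar c$.
\item[(b)] If $\Omega$ is invariant in the direction $e$, then $w(e)=c_0$, and
$U(x\cdot e-c_0t)$ is a pulsating front.
\end{itemize}
\end{theorem}

\begin{proof}
In case (b) we have $e\cdot n=0$ on $\partial\Omega$. So every solution of the one-dimensional
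equation, viewed as a function of $t$ and $x\cdot e$, solves \eqref{Eq:RD}. The claim is then
the known result on $\R$.

In case (a), Lemma \ref{Lem:Cells} below shows that Assumption \ref{Ass:Cells} holds. Take
$\kappa$ and $\eta$ from Theorem \ref{Thm:Strict}, and put
$$\bar c=\nu\,(c_0-\kappa/c_0),\qquad\varphi_z(x)=c_0\pi(x)-\eta|x-z|\quad(z\in\Omega).$$
Since $e^{-\eta|x|}$ is integrable on $\R^N$,
\begin{equation}\label{Eq:HalfSpace}
\sup_z\|\one_{\{\pi<R\}}\|_{\varphi_z}^2\le Ce^{c_0R},\qquad R\in\R .
\end{equation}
Let $u_0$ be any datum with $\sup_z\|u_0\|_{\varphi_z}<\infty$. By \eqref{Eq:Strict} and
\eqref{Eq:MeanValue},
$$u(t,z)^2\le C\exp\big((c_0^2-\kappa)t-c_0\pi(z)\big),\qquad t\ge1,\ z\in\Omega .$$
In view of \eqref{Eq:PeriodicProjection}, this gives
\begin{equation}\label{Eq:Decay}
\lim_{t\to\infty}\ \sup_{x\cdot e\ge ct}u(t,x)=0\qquad\text{for every }c>\bar c .
\end{equation}
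By \eqref{Eq:HalfSpace} this applies to $u_0=\one_{\{x\cdot e<0\}}$, so $w(e)\le\bar c$.

Next let $\tilde f\le f$ be a Lipschitz reaction with $\tilde f\le0$ on some interval
$[0,\theta]$, $\theta>0$. Suppose that $v$ is a pulsating front for $\tilde f$ with speed
$c>\bar c$. By Lemma \ref{Lem:Tail} below, \eqref{Eq:Decay} holds for the solution $u$ with
$u_0=v(0)$. By comparison $v\le u$ for $t\ge0$. For $c_1\in(\bar c,c)$ it follows that $v\to0$
on $\{x\cdot e\ge c_1t\}$, which contradicts the second limit in \eqref{Eq:Limits}. Hence all
pulsating fronts for $\tilde f$ have speed at most $\bar c$.

For ignition and bistable reactions take $\tilde f=f$. For monostable reactions take
$\tilde f=f_j$, the ignition reactions of \cite{BH} recalled in Section \ref{Sec:Prelim}, and let
$j\to\infty$. The number $\bar c$ was defined from $f$ and does not depend on $j$.
\end{proof}

The first of the two lemmas used above identifies the domains without skewness.

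\begin{lemma}\label{Lem:Cells}
If $\Omega$ is not invariant in the direction $e$, then the projection
\eqref{Eq:PeriodicProjection} satisfies Assumption \ref{Ass:Cells}.
\end{lemma}

\begin{proof}
Suppose that $|\nabla\pi|=1$ a.e., and that $\varsigma(\zeta)=0$ for all
$\zeta\in C_c^\infty(\R^N)$. Then $\pi$ is harmonic in $\Omega$, and
$0=\Delta|\nabla\pi|^2=2|\nabla^2\pi|^2$. So $\nabla\pi$ is a constant unit vector $e'$. The
condition $\varsigma=0$ now says that $\int_\Omega e'\cdot\nabla\zeta\,dx=0$ for all such $\zeta$,
that is, $\Omega+\R e'=\Omega$. As $\Omega$ is bounded in the last $N-k$ variables, $e'\in\R^k$.
For $z\in\mathbb L$ we have $z\cdot e'=\pi(x+z)-\pi(x)=z\cdot e/\nu$. Hence $\nu=1$ and $e'=e$,
contrary to the hypothesis.

So there is a ball $B\subset\R^N$ such that either $|\nabla\pi|<1$ on a subset of $B\cap\Omega$ of
positive measure, or $\varsigma(\zeta)\ne0$ for some $\zeta\in C_c^\infty(B)$. In the first case
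put $\zeta=0$. Enlarge $B$ so that its translates by $\mathbb L$ cover $\Omega$. By compactness,
$B\cap\Omega$ is contained in a finite union of bounded Lipschitz subdomains of $\Omega$. After
adding finitely many balls of $\Omega$, this union $\omega$ is connected. It is a cell by
Rellich's theorem. The translates of $(\omega,\zeta)$ by $\mathbb L$ form the required cover.
\end{proof}

The second lemma shows that a fast front has a thin tail.

\begin{lemma}\label{Lem:Tail}
Let $\tilde f\le f$ be Lipschitz with $\tilde f\le0$ on $[0,\theta]$, $\theta>0$. If $v$ is a
pulsating front for $\tilde f$ with speed $c>\bar c$, then $\sup_z\|v(0)\|_{\varphi_z}<\infty$.
\end{lemma}

\begin{proof}
Put $c'=c/\nu$. Since $\kappa\le c_0^2/4$, we have $c'>3c_0/4$. If $\varphi$ is
$\lambda$-Lipschitz, the heat semigroup satisfies Gaffney's inequality
$\|e^{sL}v_0\|_\varphi^2\le e^{\lambda^2s/2}\|v_0\|_\varphi^2$. Indeed, for bounded $\varphi$ and
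$V=e^{sL}v_0$,
$$\frac d{ds}\|V\|_\varphi^2\le-2\|\nabla V\|^2_\varphi+2\lambda\|V\|_\varphi\|\nabla V\|_\varphi
\le\frac{\lambda^2}2\|V\|_\varphi^2,$$
and the general case follows by truncation. We apply this to $\varphi_z$ with $\lambda=6c_0/5$.
Together with \eqref{Eq:HalfSpace} it gives
\begin{equation}\label{Eq:LinearDecay}
\big\|e^{sL}\one_{\{\pi<R-c's\}}\big\|_{\varphi_z}^2
\le Ce^{c_0R}\,e^{(0.72\,c_0^2-c_0c')s}\le Ce^{c_0R}\,e^{-0.03\,c_0^2s}.
\end{equation}

By \eqref{Eq:Limits}, for each $\delta>0$ there is $R_\delta$ such that $v(t,x)\le\delta$ whenever
$\pi(x)\ge R_\delta+c't$. In particular $\tilde f(v)\le\Lambda\one_{\{\pi<R_\theta+c't\}}$. Duhamel's
formula on $[-T,0]$ gives
$$v(0)\le\delta+e^{TL}\one_{\{\pi<R_\delta-c'T\}}
+\Lambda\int_0^Te^{sL}\one_{\{\pi<R_\theta-c's\}}\,ds .$$
Let $T\to\infty$. By \eqref{Eq:LinearDecay}, $\|(v(0)-\delta)_+\|_{\varphi_z}$ is bounded by a
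constant that does not depend on $z$ or $\delta$. Now let $\delta\downarrow0$.
\end{proof}

Periodicity is not essential for the strict inequality. The next corollary applies to
every realization of a random choice of obstacles.

\begin{corollary}[arbitrary arrangements of obstacles]\label{Cor:Obstacles}
Let $N\ge2$. Let $O_1,\dots,O_r\subset(0,1)^N$ be closures of nonempty smooth open sets, each
with connected complement. For each unit vector $e$ there is $\bar c<c_0$ such that
$w(e)\le\bar c$ in every domain
$$\Omega=\R^N\setminus\bigcup_{z\in\mathbb Z^N}\big(z+O_{i(z)}\big),\qquad
i:\mathbb Z^N\to\{1,\dots,r\}.$$
\end{corollary}

\begin{proof}
Take $\pi(x)=x\cdot e$. For small $\delta>0$, the sets
$z+\big((-\delta,1+\delta)^N\setminus O_{i(z)}\big)$ are cells, and they cover $\Omega$ with bounded
overlap. Since $e\cdot n$ does not vanish identically on $\partial O_i$, each of them is skewed for
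a function $\zeta$ that depends only on $i(z)$, up to translation. So Assumption \ref{Ass:Cells}
holds with classes that do not depend on the arrangement. The proof of \eqref{Eq:Decay} applies
with $\nu=1$.
\end{proof}

\section{Explicit estimates for the speed}\label{Sec:Explicit}

We return to the projected equation of Section \ref{Sec:Projection}, where the effect of the
skewness can be estimated explicitly.

\begin{theorem}[speed on a weighted line]\label{Thm:Line}
Let $M$ be $\R$ or $(0,\infty)$, let $dm=A(y)\,dy$, and suppose that $y^{-1}\log A(y)\to h\in\R$ as
$y\to+\infty$. Let $u_0\in L^2(m)$ vanish for large $y$. Then
$$\lim_{t\to\infty}\ \sup_{y\ge ct}u(t,y)=0\qquad\text{for every }c>\sqrt{c_0^2+h^2}-h .$$
\end{theorem}

\begin{proof}
Let $\lambda=\sqrt{c_0^2+h^2}-h$. Then $\lambda>0$, $\lambda+h>0$ and $\mu=\lambda(\lambda+h)$. Apply
Theorem \ref{Thm:Gaussian} with $\varphi(y)=\lambda y$. For every $\varepsilon>0$ and all large $t$
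and $y$, the Sobolev inequality on a unit interval gives
$$u(t,y)^2\le2\int_y^{y+1}\big(u^2+u_y^2\big)\,dy'
\le C\exp\big(\lambda(\lambda+h)t-(\lambda+h-\varepsilon)y\big).$$
If $c>\lambda$ and $\varepsilon$ is small, the right side tends to zero uniformly in $y\ge ct$.
\end{proof}

\begin{corollary}[random trees]\label{Cor:Trees}
Consider the symmetric random trees of \cite{FHT}. That is, $d_0=2$, and $(d_i)_{i\ge1}$ and
$(\ell_i)_{i\ge0}$ are independent i.i.d.\ bounded sequences, with $d_i\ge2$ and with $\ell_i$
bounded away from zero. Put
$$h=\frac{\mathbf E\log(d_1-1)}{\mathbf E\,\ell_0}.$$
Almost surely, for every $f$ satisfying Assumption \ref{Ass:f}, solutions with bounded initial
support tend to zero uniformly at distances at least $ct$ from the root, whenever
$c>\sqrt{c_0^2+h^2}-h$. This bound is less than $c_0$ unless the tree is the real line.
\end{corollary}

\begin{proof}
By monotonicity we may assume that $u_0$ is the indicator of a ball around the root. By the law
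of large numbers, $y^{-1}\log A(y)\to h$ almost surely. Apply Lemma \ref{Lem:Projection} and
Theorem \ref{Thm:Line}.
\end{proof}

\begin{corollary}[random drifts]\label{Cor:Drift}
Let $b$ be a bounded, stationary and ergodic process on $\R$ with mean zero. Almost surely,
solutions of $u_t=u_{yy}+b(y)u_y+f(u)$ with compactly supported data spread with speed at most
$c_0$ in both directions.
\end{corollary}

\begin{proof}
Take $A(y)=\exp\int_0^yb$. By the ergodic theorem, Theorem \ref{Thm:Line} applies with $h=0$, both
to $A$ and to its reflection.
\end{proof}

\begin{remark}[the role of volume]\rm
For $A(y)=e^{hy}$ with $h<0$, the function $U(y-(c_0+|h|)t)$ is a solution. So a front can be
faster than $c_0$ in a medium that narrows exponentially. This agrees with
Theorem \ref{Thm:Gaussian}, because the region invaded beyond $c_0t$ has small measure. It shows
that pointwise bounds, unlike \eqref{Eq:IntroGaussian}, require some lower bound on volume. For KPP
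reactions, domains with infinite spreading speed are constructed in \cite{BHN2}.
\end{remark}

\begin{remark}[heuristic meaning of the energy]\rm
The following picture is not used in the proofs. For a thin front, $|\nabla u|^2+P(u)^2$ is
proportional to the area measure of the interface. Formula \eqref{Eq:IntroIdentity} then says that
this area, weighted by $e^{c_0(\pi-c_0t)}$, cannot increase. A front that gets a distance $R$ ahead
of the planar one must have shrunk by a factor of order $e^{-c_0R}$. In a periodic domain it has to
regain this area in every period. By Lemma \ref{Lem:Coercive}, shrinking and regrowing is always a
net loss.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMPP} E. \'Alvarez, M. Murillo-Arcila, R. Ponce and J. C. Pozo.
Logarithmic Bramson correction for Fisher--KPP equations on homogeneous trees.
arXiv:2609.33805, 2026.

\bibitem{AHR} J. An, C. Henderson and L. Ryzhik.
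Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts.
\textit{Arch. Ration. Mech. Anal.} 247, 2023.

\bibitem{AW} D. G. Aronson and H. F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
\textit{Adv. Math.} 30:33--76, 1978.

\bibitem{BBC} H. Berestycki, J. Bouhours and G. Chapuisat.
Front blocking and propagation in cylinders with varying cross section.
\textit{Calc. Var. Partial Differential Equations} 55, 2016.

\bibitem{BH} H. Berestycki and F. Hamel.
Front propagation in periodic excitable media.
\textit{Comm. Pure Appl. Math.} 55:949--1032, 2002.

\bibitem{BHM} H. Berestycki, F. Hamel and H. Matano.
Bistable traveling waves around an obstacle.
\textit{Comm. Pure Appl. Math.} 62:729--788, 2009.

\bibitem{BHN1} H. Berestycki, F. Hamel and N. Nadirashvili.
The speed of propagation for KPP type problems. I: Periodic framework.
\textit{J. Eur. Math. Soc.} 7:173--213, 2005.

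\bibitem{BHN2} H. Berestycki, F. Hamel and N. Nadirashvili.
The speed of propagation for KPP type problems. II: General domains.
\textit{J. Amer. Math. Soc.} 23:1--34, 2010.

\bibitem{Dav} E. B. Davies.
Heat kernel bounds, conservation of probability and the Feller property.
\textit{J. Anal. Math.} 58:99--119, 1992.

\bibitem{Duc} R. Ducasse.
Propagation properties of reaction-diffusion equations in periodic domains.
\textit{Anal. PDE} 13:2259--2288, 2020.

\bibitem{DR} R. Ducasse and L. Rossi.
Blocking and invasion for reaction-diffusion equations in periodic media.
\textit{Calc. Var. Partial Differential Equations} 57, 2018.

\bibitem{FHT} W.-T. Fan, W. Hu and G. Terlov.
Wave propagation for reaction-diffusion equations on infinite random trees.
\textit{Comm. Math. Phys.} 384:109--163, 2021. arXiv:1907.12962.

\bibitem{FM} P. C. Fife and J. B. McLeod.
The approach of solutions of nonlinear diffusion equations to travelling front solutions.
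\textit{Arch. Ration. Mech. Anal.} 65:335--361, 1977.

\bibitem{Gaf} M. P. Gaffney.
The conservation property of the heat equation on Riemannian manifolds.
\textit{Comm. Pure Appl. Math.} 12:1--11, 1959.

\bibitem{GR} T. Gallay and E. Risler.
A variational proof of global stability for bistable travelling waves.
\textit{Differential Integral Equations} 20:901--926, 2007.

\bibitem{GHS} H. Guo, F. Hamel and W.-J. Sheng.
On the mean speed of bistable transition fronts in unbounded domains.
\textit{J. Math. Pures Appl.} 136:92--157, 2020.

\bibitem{Hei} S. Heinze.
Wave solutions to reaction-diffusion systems in perforated domains.
\textit{Z. Anal. Anwendungen} 20, 2001.

\bibitem{Hu} Y. Hu.
Periodic Fisher-KPP equations on a regular tree.
arXiv:2611.01842, 2026.

\bibitem{Lie} G. M. Lieberman.
\textit{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem{LMN} M. Lucia, C. B. Muratov and M. Novaga.
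Linear vs.\ nonlinear selection for the propagation speed of the solutions of scalar
reaction-diffusion equations invading an unstable equilibrium.
\textit{Comm. Pure Appl. Math.} 57:616--636, 2004.

\bibitem{MR} L. Mugnai and M. R\"oger.
Convergence of perturbed Allen--Cahn equations to forced mean curvature flow.
\textit{Indiana Univ. Math. J.} 60:41--75, 2011.

\bibitem{Ram} J. M. Ramirez.
Multi-skewed Brownian motion and diffusion in layered media.
\textit{Proc. Amer. Math. Soc.} 139:3739--3752, 2011.

\end{thebibliography}

\end{document}
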